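\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Jac}{\mathrm{Jac}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Repeated roots of Coleman integrals]{Repeated roots of Coleman integrals and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dogra's theorem on repeated roots of Coleman integrals at algebraic points. The $p$-adic analytic subgroup theorem is replaced by two applications of the pigeonhole principle and an estimate for the norm of one algebraic integer. We also show by an example that the quotient curve in Dogra's theorem must be allowed to be singular.
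\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix a prime $p$ and an embedding $\Qbar\subset\Qbar_p$. Throughout, $X$ is a smooth, projective, geometrically integral curve over $\Q$ of genus at least two, with a rational point $b$ and Jacobian $J$. Call an abelian variety $A/\Q$ \textit{full} if the closure of $A(\Q)$ has finite index in $A(\Q_p)$. The \textit{Chabauty--Coleman hypothesis} for $X$ is that $J$ is not full. Under this hypothesis there are nonzero forms $\omega\in H^0(X_{\Q_p},\Omega)$ which annihilate the $p$-adic logarithm of $J(\Q)$. These are the \textit{vanishing differentials}, and their integrals $\int_b\omega$ are zero on $X(\Q)$.

A calculation to finite precision cannot tell a double root from two nearby simple roots. To determine $X(\Q)$ from these integrals, one therefore wants to know when they can all have a repeated root at the same rational point. This issue was raised by McCallum and Poonen \cite[\S 7, Problem 4]{MP}. Our aim is to give a short, self-contained proof of Dogra's answer \cite[Theorem 1]{dogra}.

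\begin{theorem}[Dogra]\label{thm1}
Assume that $J$ is not full, and that each simple isogeny factor of $J$ is full or has Mordell--Weil rank at most one. Then every $x\in X(\Qbar)$ satisfies at least one of the following.
\begin{enumerate}
\item Some vanishing differential $\omega$ is nonzero at $x$. In particular $x$ is not a repeated root of $\int_b\omega$.
\item The point $x$ ramifies in a cover $f:X\to Y$ over $\Q$, where $Y$ is an elliptic curve of rank zero, or has genus at least two and satisfies the Chabauty--Coleman hypothesis. Moreover, for each $y\in Y(\Qbar)$, some vanishing differential of $Y$ is nonzero at $y$, so that $y$ is not a repeated root of its integral.
\end{enumerate}
The cover may be chosen independently of $x$.
\end{theorem}

\begin{remark}\label{conventions}
Here, as in the proof in \cite[\S 2.2]{dogra}, $Y$ is the image of $X$ in a simple factor of $J$. Such a curve can be singular. This is not discussed in \cite{dogra}, so we spell out the meaning of the terms. The genus and the Chabauty--Coleman hypothesis refer to the normalisation $\widetilde Y$. A vanishing differential of $Y$ is an element of $H^0(Y_{\Q_p},\Omega)$ which pulls back to one of $\widetilde Y$. As usual, $f$ ramifies at $x$ if the map $T_xX\to T_{f(x)}Y$ of Zariski tangent spaces is zero. When $\widetilde Y\to Y$ is unramified (for instance when $Y$ is nodal), statement (2) for $Y$ implies statement (2) for $\widetilde Y$.
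\end{remark}

The second result says that these conventions lose nothing, because the statement becomes false if $Y$ is required to be smooth. It is not used in the proof of Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
For $p=2$ there is a pair $(X,b)$ of genus four, satisfying the hypotheses of Theorem \ref{thm1}, with the following properties. The integral $\int_b\omega$ of every vanishing differential has a repeated root at $b$. Every cover $X\to Y$ over $\Q$, with $Y$ smooth and $\Jac(Y)$ not full, is unramified at $b$.
\end{theorem}

\subsection{The relation to earlier work}
The difficulty in Theorem \ref{thm1} is to show that the logarithm of a rational point does not lie on an algebraic line (Proposition \ref{line} below). That statement is not new. The $p$-adic transcendence theory of one-parameter subgroups goes back to Bertrand \cite{bertrand}, who used the method of Schneider and Lang. Matev \cite[\S 3]{matev} states the proposition, and applies it to Chabauty's method by the tangent space argument which we follow in \S\ref{deduction}. Both Matev and Dogra obtain it from the $p$-adic analytic subgroup theorem \cite{matev}, \cite{FP}. The proof of that theorem involves a reduction to semistable pairs, addition formulae, Siegel's lemma, extrapolation, and a multiplicity estimate on algebraic groups.

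We need none of these steps. We measure an auxiliary function $\Phi\in\Z_p[\![z]\!]$ by a single integer, its order $M$ with respect to the maximal ideal $(p,z)$. The pigeonhole principle makes $M$ large, so that $\Phi$ and its first few derivatives are small on $p\Z_p$. But $M$ also bounds the number of zeroes of $\Phi$ there. A second use of the pigeonhole principle then gives a nonzero algebraic integer which is too divisible by $p$ for its size.

Three ingredients are borrowed. Asking an auxiliary function to be small, rather than to have prescribed zeroes, is an idea of Waldschmidt \cite{waldschmidt}. Lemma \ref{liouville} is a form of the standard Liouville estimate for a first nonvanishing derivative, which is also used in \cite{matev} and \cite{FP}. The use of a Zariski closure to handle abelian varieties which are simple but not geometrically simple appears in \cite[\S 3]{matev}, where it is credited to Creutz.

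We do not consider the quantitative results of \cite{dogra} on the $p$-adic distance between points.

\section{Logarithms and algebraic lines}
This section contains the whole proof of Theorem \ref{thm1}.

\subsection{A review of logarithms and heights}
Let $A/\Q$ be an abelian variety. The logarithm $\log:A(\Q_p)\to\Lie(A)_{\Q_p}$ is a homomorphism with finite kernel. It is functorial in $A$, and has an analytic inverse $\exp$ near the origin \cite[III, \S 7]{bourbaki}. Let $V_A$ be the $\Q_p$-span of $\log A(\Q)$, and let $V_A^\perp\subset H^0(A_{\Q_p},\Omega)$ be its annihilator. Then $A$ is full exactly when $V_A^\perp=0$. The formation of $V_A$ commutes with products and isogenies, so $A$ is full if and only if all its simple quotients are.

The only fact about heights which we need is that, for a fixed projective embedding of $A$ and a fixed $P\in A(\Q)$, the logarithmic height of $sP$ is $O(s^2)$ for $s\geq1$ \cite[\S B.5]{HS}.

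\subsection{The transcendence argument}

\begin{proposition}\label{line}
Let $A/\Q$ be a simple abelian variety of dimension at least two, and let $P\in A(\Q)$ have infinite order. Then $\log P$ is not a $\Qbar_p$-multiple of a vector $\partial\in\Lie(A)_{\Qbar}$.
\end{proposition}

Suppose that it is. Scale $\partial$ so that one of its coordinates in a rational basis equals $1$. The other coordinates are then ratios of coordinates of $\log P$, so $\partial$ is defined over a number field $K\subset\Q_p$. We view $\partial$ as an invariant vector field on $A_K$.

Embed $A$ in $\mathbb P^n_\Q$, with coordinates $T_0,\dots,T_n$, so that the origin is $(1:0:\dots:0)$. Since $\dim A\geq2$, we may number the coordinates so that $T_1/T_0$ and $T_2/T_0$ are algebraically independent on $A$. On the affine chart $T_i\neq0$, the regular function $\partial(T_j/T_i)$ is a polynomial $G_{ij}$ in $T_0/T_i,\dots,T_n/T_i$. Multiplying $\partial$ by a positive integer, we may assume that all the $G_{ij}$ have coefficients in $p\mathcal O_K$.

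The Taylor series of $(T_j/T_0)(\exp(z\partial))$ is
\[
\varphi_j(z)=\sum_{k\geq0}\partial^k(T_j/T_0)(0)\,\frac{z^k}{k!}.
\]
It lies in $\Z_p[\![z]\!]$, because $p^k/k!\in\Z_p$. Replacing $P$ by a multiple close to the origin, we have $P=\exp(u\partial)$ with $0\neq u\in p\Z_p$, and
\[
sP=(1:\varphi_1(su):\dots:\varphi_n(su))\qquad\text{for all }s\in\Z.
\]
For a form $F\in\Z[T_0,T_1,T_2]$ of degree $D\geq 1$, put $\Phi_F=F(1,\varphi_1,\varphi_2)$. Then $\Phi_F^{(k)}(su)=\partial^k(F/T_0^D)(sP)$ for all $k\geq 0$. Implied constants below depend only on $p$ and on the choices of $A\subset\mathbb P^n$, $\partial$, $K$, $G_{ij}$ and $P$.

\begin{lemma}\label{liouville}
Suppose that the coefficients of $F$ have absolute value at most $p^D$, and that $\Phi_F$ vanishes to order exactly $t\geq0$ at $su$, where $s\geq1$. Then
\[
v_p\bigl(\Phi_F^{(t)}(su)\bigr)=O\bigl(Ds^2+t\log(D+t)\bigr).
\]
\end{lemma}

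\begin{proof}
Write $sP=(a_0:\dots:a_n)$ with coprime integers $a_i$, and put $H=\max|a_i|$, so that $\log H=O(s^2)$. Let $\alpha=a_0^D\,\Phi_F^{(t)}(su)\in K^\times$. The derivatives of lower order vanish, so Leibniz's rule applied to $F/T_i^D=(T_0/T_i)^D\cdot F/T_0^D$ gives
\begin{equation}\label{charts}
\alpha=a_i^D\,\partial^t(F/T_i^D)(sP)\qquad\text{whenever }a_i\neq0.
\end{equation}
Here $\partial^t(F/T_i^D)$ is a polynomial in the $T_j/T_i$ with coefficients in $\mathcal O_K$. For each prime $\ell$ we can choose $i$ in \eqref{charts} with $\ell\nmid a_i$. Hence $\alpha\in\mathcal O_K$.

Now choose $i$ with $|a_i|=H$, so that $|a_j/a_i|\leq1$ for all $j$, and fix an embedding $\sigma:K\to\mathbb C$. The \textit{length} of a polynomial is the sum of the absolute values of its coefficients under $\sigma$. Let $c\geq 1$ bound the degrees and lengths of the $G_{ij}$. Applying $\partial$ to a polynomial of degree at most $d$ raises its degree by at most $c$ and multiplies its length by at most $cd$. Since $F$ has length at most $(3p)^D$, we get
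\[
|\sigma(\alpha)|\leq(3pH)^D\bigl(c(D+ct)\bigr)^t.
\]
Finally, $\alpha$ divides the nonzero integer $N_{K/\Q}(\alpha)$ in $\mathcal O_K\subset\Z_p$. Therefore
\[
v_p\bigl(\Phi_F^{(t)}(su)\bigr)\log p\leq v_p(\alpha)\log p\leq\sum_\sigma\log|\sigma(\alpha)|,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{line}]
Let $\m=(p,z)\subset\Z_p[\![z]\!]$. A series $\sum c_jz^j$ lies in $\m^k$ exactly when $v_p(c_j)\geq k-j$ for all $j<k$. Thus $\m^k$ has index $p^{k(k+1)/2}$.

Let $N$ be a large integer and put $D=N^2$. There are $p^{D(D+1)(D+2)/2}$ forms of degree $D$ in $T_0,T_1,T_2$ with integer coefficients in $[0,p^D)$. This exceeds the index $p^{N^3(N^3+1)/2}$ of $\m^{N^3}$. Taking the difference of two of them, we find a nonzero form $F$, with coefficients of absolute value at most $p^D$, such that
\[
\Phi:=\Phi_F\in\m^{N^3}.
\]

The Zariski closure of $\Z P$ is an infinite algebraic subgroup of $A$ defined over $\Q$, so it equals $A$. By our numbering of the coordinates, $F$ does not vanish identically on $A$. Hence $\Phi\neq0$. Let $M$ be the largest integer with $\Phi\in\m^M$. Then $M\geq N^3$, so $D\leq M^{2/3}$.

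A zero $a\in p\Z_p$ of a series in $\Z_p[\![z]\!]$ lets us divide it in that ring by $z-a$, which belongs to $\m$. So $\Phi$ has at most $M$ zeroes in $p\Z_p$, counted with multiplicity. Consequently there is an integer $s$ with $1\leq s\leq\lceil M^{1/9}\rceil$ such that the order $t$ of $\Phi$ at $su$ is at most $M^{8/9}$. Since $\Phi^{(t)}\in\m^{M-t}$ and $su\in p\Z_p$, Lemma \ref{liouville} gives
\[
M-M^{8/9}\leq v_p\bigl(\Phi^{(t)}(su)\bigr)=O\bigl(M^{8/9}\log M\bigr).
\]
As $M\geq N^3$, this is false for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{deduction}
Choose a simple quotient $q:J\to A$ which is not full. By hypothesis $A$ has rank at most one. So either $V_A=0$, or $\dim A\geq2$ and $V_A=\Q_p\log P$ for a rational point $P$ of infinite order. In both cases $V_A\otimes\Qbar_p$ contains no nonzero vector of $\Lie(A)_{\Qbar}$, using Proposition \ref{line} in the second. Dually, after translation:
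\begin{itemize}
\item[($*$)] for every $y\in A(\Qbar)$ and every nonzero $v\in T_y(A_{\Qbar})$, some $\omega\in V_A^\perp$ has $\omega(v)\neq0$.
\end{itemize}

Embed $X$ in $J$ using $b$. Let $Y=q(X)$, and let $f:X\to Y$ be the induced map. Since $X$ generates $J$, the image $Y$ is a curve, and $q$ factors through a surjection $\Jac(\widetilde Y)\to A$. In particular $\Jac(\widetilde Y)$ is nonzero and is not full. If the genus of $Y$ is one, then $Y=A$ is an elliptic curve which is not full, and so has rank zero.

By functoriality of the logarithm, the forms in $V_A^\perp$ pull back to vanishing differentials of $Y$ and of $X$. For $y\in Y(\Qbar)$, the space $T_y(Y_{\Qbar})$ is a nonzero subspace of $T_y(A_{\Qbar})$. By ($*$), one of these differentials is nonzero at $y$. Thus (2) holds at every $x$ where $f$ ramifies. At any other $x\in X(\Qbar)$, applying ($*$) to the image of a nonzero tangent vector at $x$ gives (1). \qed

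\section{An example}
We now prove Theorem \ref{thm2}. The Jacobian in the example has just one simple factor which is not full, and the image of the curve in that factor has a cusp.

\subsection{The curve}
In this section $p=2$ and $K=\Q(i)$. Put $h(t)=t(t^2+4)((t-15)^2+1)$, and let $X/\Q$ be the smooth projective model of
\[
u^2-v^2=(t-15)h(t),\qquad 2uv=-3h(t).
\]
Over $K$, with $y=u+iv$ and $\bar y=u-iv$, the equations become
\[
y^2=(t-15-3i)h(t),\qquad \bar y^2=(t-15+3i)h(t).
\]
So $X_K$ is a biquadratic cover of the line. Its three intermediate double covers are the genus two curve $Z$ given by the first equation, the conjugate of $Z$, and a conic. Hence $X$ has genus four. Let $b$ be the rational point above $t=\infty$ at which $y/t^3=\bar y/t^3=1$.

With $s=2t-15-i$ and $(r_1,r_2,r_3)=(15+i,\,15-3i,\,15+5i)$, the equation of $Z$ reads $64y^2=\prod_j(s^2-r_j^2)$. Since $8i$ is a square in $K$, the substitutions $8i\xi=r_1^2r_2^2(1-r_3^2/s^2)$ and $8i\xi=s^2-r_1^2$ give maps over $K$ from $Z$ to the elliptic curves
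\[
E:\eta^2=\xi(\xi+a)(\xi+c),\qquad E':\eta^2=\xi(\xi+15-i)(\xi-15-3i)
\]
respectively, where
\[
a=(15-3i)^2(15+3i),\quad c=2(15+i)^3,\quad c-a=(15+5i)^2(15-i).
\]
The invariant differentials of $E$ and $E'$ pull back to nonzero multiples of $dt/y$ and $s\,dt/y$. Together with their conjugates, these form a basis of $H^0(X_K,\Omega)$. Therefore $J$ is isogenous over $\Q$ to $A\times B$, where
\[
A=\Res_{K/\Q}E,\qquad B=\Res_{K/\Q}E'.
\]

\subsection{The two factors}

\begin{lemma}\label{Bfull}
The abelian surface $B$ is full.
\end{lemma}

\begin{proof}
We need two points of $E'(K)$ whose logarithms in $\Q_2(i)$ are independent over $\Q_2$. Write $E'$ as $\eta^2=\xi^3+a_2\xi^2+a_4\xi$, with $a_2=-4i$ and $a_4=-228-30i$. Take $P=(2i,16-14i)$ and $Q=(1+i,8-16i)$. The double of $(\xi,\eta)$ has first coordinate $((\xi^2-a_4)/2\eta)^2$. In terms of the parameter $w=\xi^{-1/2}$ at the origin, this gives
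\[
w(2P)=\pm\frac{2}{7+8i},\qquad w(2Q)=\pm\frac{4(1-2i)}{57+8i}.
\]
For $w\in2\Z_2[i]$ the logarithm is, up to sign,
\[
\int_0^w(1+a_2z^2+a_4z^4)^{-1/2}\,dz\ \in\ w\,(1+8\Z_2[i]).
\]
Hence $\log Q/\log P\equiv\pm2(1-2i)\pmod{16}$, and this ratio is not in $\Q_2$.
\end{proof}

\begin{lemma}\label{Asmall}
The abelian surface $A$ is simple and has rank at most one.
\end{lemma}

\begin{proof}
The odd primes of $K$ dividing $a$ are $3$ and $3\pm2i$. The only one dividing $c$ is $8-7i$, and those dividing $c-a$ are $2\pm i$ and $8+7i$. From $a=3510-702i$ and $c=6660+1348i$ one checks that
\begin{itemize}
\item $c$ is a square modulo $3$ and $3+2i$, but not modulo $3-2i$;
\item $a$ is a square modulo $8-7i$;
\item $-c$ is a square modulo $2\pm i$ and $8+7i$.
\end{itemize}
In particular $E$ has split multiplicative reduction at $3+2i$ and nonsplit multiplicative reduction at $3-2i$. So it is not $K$-isogenous to its conjugate. An elliptic quotient of $A$ over $\Q$ would be $K$-isogenous to both, hence $A$ is simple.

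For the rank we may assume that $E(K)=A(\Q)$ is infinite, and represent each class in $E(K)/2E(K)$ by a point $(\xi,\eta)$ of infinite order. The map $(\xi,\eta)\mapsto(\xi,\xi+c)$ induces an injective homomorphism from $E(K)/2E(K)$ to $(K^\times/K^{\times2})^2$ \cite[Proposition X.1.4]{silverman}. As $E[2]\subset E(K)$, it suffices to show that the image has order at most $8$.

Let $\xi_1,\xi_2,\xi_3$ be $\xi,\xi+a,\xi+c$ in some order, and let $\pi$ be an odd prime dividing $\xi_1-\xi_2$. If $v_\pi(\xi_1)\leq0$, then $\xi_2/\xi_1\equiv1\pmod\pi$, so $\xi_3$ is a square in $K_\pi$. Otherwise $\xi_3$ is congruent modulo $\pi$ to the constant $\xi_3-\xi_1$. By the list above, $\xi$ is therefore a local square at $2\pm i$ and $8+7i$. Likewise $\xi+c$ is a local square at $3$ and $3+2i$, and $\xi+a$ is one at $8-7i$. We use the following quadratic residue symbols.
\[
\begin{array}{c|ccc}
 &2-i&2+i&8+7i\\ \hline
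i&-&-&+\\
1+i&-&+&+\\
3&-&-&-
\end{array}
\]
\[
\begin{array}{c|cccc}
 &3&3-2i&3+2i&8-7i\\ \hline
i&+&-&-&+\\
1+i&-&+&-&+\\
15-i&+&-&+&+\\
5&+&-&-&-\\
1+3i&+&+&+&+
\end{array}
\]

The class of $\xi$ lies in the group of order $2^6$ generated by $i$ and the five primes dividing $ac$. By the first table, its three local conditions are independent. So $\xi$ takes at most $8$ values modulo squares. It remains to show that if $\xi$ is a square, then so is $\xi+c$.

Suppose that $\xi$ is a square. Then $\xi+a$ and $\xi+c$ have the same class $d$, which has even valuation at primes not dividing $c-a$. Thus $d$ lies in the group generated by the five row labels of the second table. It is a local square at $3$, $3+2i$ and $8-7i$. It is also one at $\pi=3-2i$: here $v_\pi(a)=1$, so $v_\pi(\xi)>0$ would make $v_\pi(\eta^2)$ odd. The first four rows of the table are independent, so $d=1$ or $d=1+3i$.

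Assume $d=1+3i$, and let $\nu$ be the valuation at $1+i$. Then $\nu(\xi)$ is even, $\nu(\xi+c)$ is odd and $\nu(c)=5$, which forces $\nu(\xi)\geq6$. Since $\nu(a)=3$, we get $(\xi+a)/a\equiv1\pmod2$. On the other hand, this unit is a square times
\[
\frac{15+3i}{1+3i}=\frac{12-21i}{5}\equiv i\pmod2.
\]
Squares of units of $\Z_2[i]$ are congruent to $1$ modulo $2$, so this is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Lemmas \ref{Bfull} and \ref{Asmall}, $X$ satisfies the hypotheses of Theorem \ref{thm1}, and all its vanishing differentials come from $A$. After extending scalars, they are combinations of $dt/y$ and $dt/\bar y$. The function $1/t$ is a parameter at $b$, and both forms have a simple zero there. So the integral $\int_b\omega$ of every vanishing differential has a repeated root at $b$.

Let $f:X\to Y$ be a cover over $\Q$, with $Y$ smooth and $\Jac(Y)$ not full. Up to isogeny, $A$ is the only simple factor of $J$ which is not full, and it occurs once. Hence $A$ is a quotient of $\Jac(Y)$, and both $dt/y$ and $dt/\bar y$ are pulled back from $Y_K$. If $e$ is the ramification index of $f$ at $b$, then $e$ divides $1+\mathrm{ord}_b(\omega)$ for every nonzero form $\omega$ pulled back from $Y_K$. Now $dt/y$ has order one at $b$. Since $y/\bar y=1-3i/t+\cdots$, the form $dt/y-dt/\bar y$ has order two. So $e$ divides both $2$ and $3$, and $f$ is unramified at $b$. \qed

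\end{document}
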